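# A Böhm Theorem for the Quantum λ-Calculus, and the Decidability of Program Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define Böhm trees for the quantum λ-calculus with measurement, duplicable terms, recursion and recursive types. We prove that two terms are contextually equivalent exactly when they have the same tree. It follows that contextual equivalence of recursion-free terms with algebraic gates is decidable at all types, in contrast with Loader's theorem for finitary PCF. With recursion, equivalence is $\Pi^0_2$-complete. The lower bound settles two open problems on probabilistic higher-order recursion schemes: at order 2, termination probabilities cannot be approximated, and almost-sure termination is $\Pi^0_2$-complete.

## 1. Introduction

Faggian, Lopez and Valiron [9] prove confluence, standardization and asymptotic normalization for a quantum λ-calculus. Their aim is a basis for reasoning about program transformations and program equivalence. Reduction supplies only some valid transformations. This paper characterizes all of them, for the typed calculus, and shows when their validity can be decided.

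### Known results

- **Without duplication.** The strictly linear quantum λ-calculus has a finite-dimensional fully abstract model (Selinger and Valiron [19]), so equivalence reduces to comparing matrices. This fragment cannot express $\lambda f.\lambda x.f(fx)$.
- **Denotational full abstraction.** Clairambault and de Visme [3] proved full abstraction for the model of Pagani, Selinger and Valiron [18]. Tsukada and Asada [20] gave a fully abstract model of Quantum FPC, which has arbitrary recursive types. Both build on Ehrhard, Pagani and Tasson [8]. Denotations in these models are in general infinite even for recursion-free terms, and these results give no decision procedure.
- **Normal forms.** Leventis [14] proved a separation theorem for the pure untyped probabilistic λ-calculus. Relational semantics is injective on cut-free proof nets of multiplicative exponential linear logic [2] and on total finite innocent strategies [1]. It is not injective on innocent strategies in general [1].
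- **Decidability.** Equivalence in recursion-free finitary PCF is undecidable (Loader [15]). It is decidable in second-order probabilistic Idealized Algol (Murawski and Ouaknine [17]).
- **Termination.** Kobayashi, Dal Lago and Grellois [11] showed that almost-sure termination of order-2 probabilistic higher-order recursion schemes (PHORS) is undecidable. They left open whether termination probabilities can be approximated. Dal Lago, Fiorillo and Pistone [4] record $\Pi^0_2$-completeness as open.

Bisimulation techniques for linear quantum λ-calculi are studied in [5, 6].

### New results

Write $M\approx N$ for contextual equivalence. The Böhm tree of a term, defined in Section 3, is obtained by running the term against a symbolic environment. A node records a subprobability distribution on finite unordered diagrams of interactions. Each thunk handed to the environment gives a subtree.

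**Theorem 1 (Böhm theorem).** Two closed terms of Quantum FPC of the same type are contextually equivalent if and only if they have the same Böhm tree.

**Theorem 2 (Decidability).** The Böhm tree of a recursion-free term is finite. If the gates have algebraic entries, the tree is computable, and contextual equivalence of recursion-free terms is decidable at all types.

The terms in Theorem 2 may use measurement, divergence, entangled closures and unrestricted duplication of thunks. Contexts range over the whole language.

**Theorem 3 (Recursion).** For every $k\ge1$, it is undecidable whether an order-2 PHORS terminates with probability $1$ or with probability at most $2^{-k}$, given that one of these holds. Almost-sure termination of order-2 PHORS is $\Pi^0_2$-complete. So is contextual equivalence in Quantum FPC with algebraic gates.

The calculus of [9] is untyped and counts stuck terms as results. Our calculus has the same thunking operator $!$, and its recursive types can encode dynamically typed programs. We do not treat equivalences that observe run-time type errors.

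### Method

A context has no memory between calls. When it is called, it cannot tell whether the call comes from the top of the program or from deep inside nested thunks. We must nevertheless recover each level of an infinite tree. The main new step is Lemma 6: the probabilities of inequivalent calls satisfy no analytic relation, although they depend on one another recursively.

Several ingredients are borrowed. Symbolic environments come from normal form bisimulation [13], and tests with formal parameters from [8]. Lemma 7 adapts Lovász's counting of homomorphisms [16]. Real matrix semantics for linear logic follows Ehrhard [7]. The comparison of exponentially small probabilities in Section 8 goes back to Freivalds [10].

## 2. The calculus

We use Quantum FPC [20] with a few conveniences. Types and terms are

$$A,B::=\mathsf{qubit}\mid 1\mid A\otimes B\mid A\oplus B\mid A\multimap B\mid\ !A\mid X\mid\mu X.A$$

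$$\begin{aligned}M,N::={}&x\mid()\mid M;N\mid\langle M,N\rangle\mid\mathsf{let}\ \langle x,y\rangle=M\ \mathsf{in}\ N\mid\lambda x.M\mid MN\\ &\mid\mathsf{in}_0M\mid\mathsf{in}_1M\mid\mathsf{case}\ M\ \mathsf{of}\ (\mathsf{in}_\sigma x\Rightarrow N_\sigma)_{\sigma=0,1}\mid\ !M\mid\mathsf{run}\,M\\ &\mid\mathsf{fold}\,M\mid\mathsf{unfold}\,M\mid\mathsf{op}(M)\mid\mathsf{meas}(M)\mid\textstyle\sum_r w_r\cdot M_r\mid c .\end{aligned}$$

Typing is linear and uses closed types. Only variables of a type $!A$ may be duplicated or discarded, and only such variables may be free in a thunk $!M$. The branches of a case or a choice share their typing context.

- An operation $\mathsf{op}$ is a trace-non-increasing completely positive map from $k\ge 0$ qubits to $l\ge 0$ qubits, for example a unitary gate. The construct $\mathsf{meas}$ consumes a qubit and returns a value of type $1\oplus1$.
- Let $\rho_0,\dots,\rho_3$ be the density matrices of $|0\rangle,|1\rangle,|+\rangle,|{+i}\rangle$. They form a real basis of the Hermitian $2\times2$ matrices. The operations include $\mathsf{prep}_\sigma$, which prepares $\rho_\sigma$, and $\mathsf{eff}_\sigma:\rho\mapsto\mathrm{tr}(\rho_\sigma\rho)$.
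- The term $\sum_r w_r\cdot M_r$ is a finite random choice, with nonnegative dyadic weights of sum at most $1$. The empty choice is divergence, $\Omega$.
- The constants $c$ name closed terms, given by finitely many mutually recursive definitions.

Choices, definitions, $\mathsf{prep}_\sigma$ and $\mathsf{eff}_\sigma$ are all programmable in Quantum FPC. A term is *recursion-free* if it uses neither $\mu$ nor recursive definitions.

Evaluation is call-by-value and left to right. Qubit registers, abstractions and thunks are values, and $\mathsf{run}\,!M\to M$. A *program* is a closed term of type $1$. A *run* is a finite reduction sequence to $()$ that specifies every chosen summand and measurement outcome.

The *weight* of a run is the product of the chosen $w_r$ and the scalar obtained by composing its quantum operations. Here a measurement with outcome $\sigma\in\{0,1\}$ acts as $\mathsf{eff}_\sigma$. The termination probability $\Pr(P)$ is the total weight of the runs of $P$.

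For closed $M,N:A$, we put $M\approx N$ if $\Pr(\mathcal C[M])=\Pr(\mathcal C[N])$ for every program context $\mathcal C$. Open terms are compared by abstracting their free variables.

## 3. Böhm trees

Take a countably infinite set of *names* $i,j,k,l,\dots$ and add two constructs.

- For $\sigma\in\{0,1,2,3\}$, the term $\sigma(i;j,k).M$ binds $j,k$ and has the type of $M$. It chooses $j,k$ fresh, emits the *move* $\sigma(i,j,k)$, and continues as $M$.
- The term $\mathsf{box}(i,l.R)$ binds $l$ and has type $1$. Its *body* $R$ has type $1$ and only free variables of $!$-type. It emits the *box* $\mathsf{box}(i,l.R)$, with *head* $i$, and continues as $()$ without evaluating $R$.

A *symbolic program* is a program of this extended language. It may have free names. The body of an emitted box contains no registers, so it is again a symbolic program.

Define a generic producer $\mathsf{val}_A(i):A$ and a generic consumer $\mathsf{test}_A(i):A\multimap1$ by mutual recursion:

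| $A$ | $\mathsf{val}_A(i)$ | $\mathsf{test}_A(i)=\lambda x.\,\dots$ |
|---|---|---|
| $1$ | $()$ | $x$ |
| $\mathsf{qubit}$ | $\sum_{\sigma=0}^3\frac14\cdot\sigma(i;j,k).\mathsf{prep}_\sigma()$ | $\sum_{\sigma=0}^3\frac14\cdot\sigma(i;j,k).\mathsf{eff}_\sigma(x)$ |
| $B_0\oplus B_1$ | $\sum_{\sigma=0}^1\frac12\cdot\sigma(i;j,k).\mathsf{in}_\sigma\mathsf{val}_{B_\sigma}(j)$ | $\mathsf{case}\ x\ \mathsf{of}\ \mathsf{in}_\sigma y\Rightarrow\sigma(i;j,k).\mathsf{test}_{B_\sigma}(j)\,y$ |
| $B\otimes C$ | $0(i;j,k).\langle\mathsf{val}_B(j),\mathsf{val}_C(k)\rangle$ | $0(i;j,k).\mathsf{let}\ \langle y,z\rangle=x\ \mathsf{in}\ (\mathsf{test}_B(j)\,y;\mathsf{test}_C(k)\,z)$ |
| $B\multimap C$ | $0(i;j,k).\lambda y.(\mathsf{test}_B(j)\,y;\mathsf{val}_C(k))$ | $0(i;j,k).\mathsf{test}_C(k)\,(x\ \mathsf{val}_B(j))$ |
| $!B$ | $!(0(i;j,k).\mathsf{val}_B(j))$ | $\mathsf{box}(i,\ l.\,\mathsf{test}_B(l)\,(\mathsf{run}\,x))$ |
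| $\mu X.B$ | $\mathsf{fold}\ \mathsf{val}_{B[A/X]}(i)$ | $\mathsf{test}_{B[A/X]}(i)\,(\mathsf{unfold}\,x)$ |

Only finitely many types are reached from a given $A$.

Moves and boxes are called *atoms*. A run $\pi$ of a symbolic program has a weight $p_\pi$ and a *diagram* $D_\pi$, the multiset of atoms it emits. Its set $Y_\pi$ of fresh names consists of the second and third entries of its moves. These names are regarded as bound in $D_\pi$.

Let $\mathcal R$ be an equivalence relation on symbolic programs, invariant under permutations of names. An *$\mathcal R$-isomorphism* of diagrams is a bijection of their fresh names after which their atoms can be matched one to one as follows:

- each move is matched with an identical move;
- each $\mathsf{box}(i,l.R)$ is matched with some $\mathsf{box}(i,l.S)$ such that $R\mathrel{\mathcal R}S$, where $l$ is new.

**Definition.** Let $\sim_0$ relate all symbolic programs. Put $P\sim_{d+1}Q$ if the runs of $P$ and of $Q$ give the same total weight to every $\sim_d$-isomorphism class of diagrams. The *Böhm tree* of $P$ is the sequence of its $\sim_d$-classes. The Böhm tree of a closed term $M:A$ is that of $\mathsf{test}_A(i)\,M$.

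So the tree is a weighted sum of diagrams whose boxes contain further trees. The $\sim_d$-class is its truncation at depth $d$, and $\sim_{d+1}\subseteq\sim_d$ by induction. We forget the order of atoms, rename bound names, and add the weights of equal diagrams. We make no other identifications.

**Examples.** If $M:\mathsf{qubit}\multimap\mathsf{qubit}$ implements a channel $\Phi$, its tree is the table of the numbers $\mathrm{tr}(\rho_\tau\Phi(\rho_\sigma))/16$. Thus teleportation and the identity have the same tree.

At type $(!1\multimap1)\multimap1$, the terms

$$\lambda f.\,f\,!(\tfrac12\cdot())\qquad\text{and}\qquad\lambda f.\,\big(\tfrac12\cdot f\,!()+\tfrac12\cdot f\,!\Omega\big)$$

have different trees: the first has one diagram and the second has two.

## 4. Generic tests

In Sections 4 and 5 we fix the finitely many operations and definitions used by the terms under study. There are then countably many symbolic programs.

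Let $n$ be a power of two and $[n]=\{1,\dots,n\}$. A *ground* program or atom is one whose free names have been replaced by elements of $[n]$. Introduce parameters $\theta_{\sigma ijk}$ and $\theta_{i\nu}$, where $i,j,k\in[n]$ and $\nu$ is a finite multiset on $[n]$. Instantiate the symbolic constructs as choices:

$$\sigma(i;j,k).M\ \rightsquigarrow\sum_{j,k\in[n]}n^{-2}\theta_{\sigma ijk}\cdot M,$$

$$\mathsf{box}(i,l.R)\ \rightsquigarrow\sum_{\nu=[l_1,\dots,l_m]}\theta_{i\nu}\cdot\big(R(l_1);\dots;R(l_m);()\big).$$

For a ground program $P$, let $x_P(\theta)$ be the total weight of the runs of its instantiation. This is a power series in $\theta$ with nonnegative coefficients. Put

$$\|\theta\|=\sum|\theta_{\sigma ijk}|+\sum(1+|\nu|)\,|\theta_{i\nu}|,\qquad\Theta=\{\theta\ge0:\|\theta\|\le\tfrac12\}.$$

The set $\Theta$ is a complete metric space. If $\theta\ge0$ and $\|\theta\|\le1$, every choice has total weight at most $1$, so $x_P(\theta)\le1$. In particular, all coefficients are finite.

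**Identity principle.** If $x_P\ne x_Q$ as series, then the finitely supported dyadic $\theta$ with $x_P(\theta)\neq x_Q(\theta)$ are dense in $\Theta$.

To see this, restrict to any sufficiently large finite set of parameters. The difference is then a nonzero analytic function on the ball $\|\theta\|<1$. It cannot vanish at all dyadic points of an open set.

### The fixed-point equations

Take one variable $z_b$ for each ground atom $b$. Summing over the symbolic runs of $P$, put

$$F_P(z)=\sum_\pi p_\pi\,n^{-|Y_\pi|}\sum_{\beta:Y_\pi\to[n]}\ \prod_{b\in D_\pi\beta}z_b,\qquad\varphi_i(y_1,\dots,y_n)=\sum_\nu\theta_{i\nu}\,y^\nu .$$

The coefficients of $F_P$ are nonnegative and have sum at most $1$.

Execution never inspects names. A run of the instantiation therefore consists of a symbolic run $\pi$, a map $\beta$, and, for each emitted box, a multiset $\nu$ and runs of the corresponding copies of its body. Bodies share no registers with the rest of the run, so the weights multiply. Hence

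$$x_P=F_P(z),\qquad z_{\sigma(i,j,k)}=\theta_{\sigma ijk},\qquad z_{\mathsf{box}(i,l.R)}=\varphi_i\big(x_{R(1)},\dots,x_{R(n)}\big).\tag{1}$$

Let $\theta\in\Theta$ and let all $x$-coordinates lie in $[0,1]$. Then all $z_b$ lie in $[0,\frac12]$, and

$$\sum_b|\partial_bF_P|\le\max_{m\ge1}m2^{1-m}=1,\qquad\sum_l|\partial_l\varphi_i|\le\tfrac12.\tag{2}$$

So (1) defines a $\frac12$-contraction $\Psi_\theta$ on families $(x_P)_P$ in $[0,1]$, for the supremum norm. Its unique fixed point is $x(\theta)$. For two parameter values,

$$\|x-x'\|_\infty\le\|z-z'\|_\infty\le\|\theta-\theta'\|+\tfrac12\|x-x'\|_\infty.$$

Thus $x(\theta)$ and $z(\theta)$ are 2-Lipschitz on $\Theta$.

For symbolic programs, write $P\equiv Q$ if $x_{P\alpha}=x_{Q\alpha}$ for every $n$ and every assignment $\alpha$ of their free names in $[n]$.

**Lemma 4.** If $M\approx N$ at type $A$, then $\mathsf{test}_A(i)M\equiv\mathsf{test}_A(i)N$.

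*Proof.* For finitely supported dyadic $\theta\in\Theta$, the instantiated test is a closed term of the original calculus. Apply the identity principle. ∎

**Lemma 5.** If $P$ and $Q$ have the same Böhm tree, then $P\equiv Q$.

*Proof.* By induction on $d$, the number $\Psi_\theta^d(0)_{P\alpha}$ depends only on $\alpha$ and the $\sim_d$-class of $P$. Let $d\to\infty$ and apply the identity principle. ∎

## 5. Generic tests determine the tree

Fix $n$. Call ground boxes $\mathsf{box}(i,l.R)$ and $\mathsf{box}(i,l.S)$ *equivalent* if $x_{R(l)}=x_{S(l)}$ as series for every $l\in[n]$. A move is equivalent only to itself. Let $\mathbb B$ be the countable set of equivalence classes.

Equivalent atoms have the same function $z_b(\theta)$. From now on we identify their variables, so each $F_P$ is a series in $(z_b)_{b\in\mathbb B}$.

**Lemma 6 (Independence).** Let $F=\sum_m d_mz^m$ be a real power series in $(z_b)_{b\in\mathbb B}$ with $\sum_m|d_m|r^{|m|}<\infty$ for every $0\le r<1$. If $F(z(\theta))=0$ for all $\theta\in\Theta$, then $F=0$.

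*Proof.* It suffices to show that every $\partial_bF$ also vanishes at $z(\theta)$ for all $\theta\in\Theta$. Indeed, $\partial_bF$ satisfies the same summability condition, so we can iterate. Since $z(0)=0$, all coefficients of $F$ then vanish.

Call $\theta\in\Theta$ *generic* if $\|\theta\|<\frac12$ and $x_P(\theta)\ne x_Q(\theta)$ whenever the series $x_P$ and $x_Q$ differ. These are countably many conditions. Each is open by continuity, and dense by the identity principle. By Baire's theorem, generic points are dense. Since $\theta\mapsto\partial_bF(z(\theta))$ is continuous, we need only treat a generic $\theta$.

Choose a representative $\mathsf{box}(i,l.R)$ for each box class $b$, and put

$$y_b=(x_{R(1)}(\theta),\dots,x_{R(n)}(\theta))\in[0,1]^n.$$

By genericity, distinct classes with the same head have distinct points $y_b$.

Equation (1) gives $z=\Phi(\theta,z)$, where $\Phi_b=\theta_b$ for a move, and

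$$\Phi_b=\varphi_i\big(F_{R(1)}(z),\dots,F_{R(n)}(z)\big)$$

for a box. Let $J=(\partial\Phi_b/\partial z_c)_{b,c}$, evaluated at $(\theta,z(\theta))$. By (2), $J$ is nonnegative with row sums at most $\frac12$.

Now increase a single parameter, and let $\dot z$ be the coordinatewise right derivative of $z$. It exists because each $z_b$ is a convergent power series in that parameter. It is a bounded vector because $z$ is Lipschitz.

The Lipschitz bound, (2) and the hypothesis on $F$ let us differentiate termwise, by dominated convergence. We get

$$\dot z=g+J\dot z,\qquad v\cdot\dot z=0,\qquad\text{where }v=\nabla F(z(\theta))\in\ell^1(\mathbb B).$$

The vector $g$ depends on the chosen parameter:

- for $\theta_{\sigma ijk}$, it is the indicator of the move $\sigma(i,j,k)$;
- for $\theta_{i\nu}$, we have $g_b=y_b^\nu$ on box classes with head $i$, and $g_b=0$ elsewhere.

Since $\dot z$ is bounded, $\dot z=\sum_{k\ge0}J^kg$. Put

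$$w=\sum_{k\ge0}vJ^k\in\ell^1(\mathbb B).$$

This vector does not depend on the chosen parameter, and $w\cdot g=0$ for every choice. Hence $w$ vanishes on moves, and

$$\sum_{b\text{ a box class with head }i}w_b\,y_b^\nu=0\qquad\text{for all }i,\nu.$$

For each $i$, the finite signed measure $\sum_bw_b\delta_{y_b}$ on $[0,1]^n$ therefore annihilates every polynomial. By the Weierstrass theorem it is zero. Its points are distinct, so $w=0$. Finally $v=w-wJ=0$. ∎

**Lemma 7.** If $P\equiv Q$, then $P$ and $Q$ have the same Böhm tree.

*Proof.* We first establish an auxiliary fact.

(∗) *Suppose $R\not\equiv S$, with free names in a finite set $Z$. Then $x_{R\gamma}\ne x_{S\gamma}$ for all sufficiently large $n$ and all injective $\gamma:Z\to[n]$.*

Choose $n_0$ and $\alpha:Z\to[n_0]$ with $x_{R\alpha}\ne x_{S\alpha}$. For large $n$ there is a map $h:[n]\to[n_0]$ with fibres of equal size and $h\circ\gamma=\alpha$. Let $h'$ be a section of $h$. Given parameters $\theta$ for $n_0$, define parameters for $n$ by

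$$\theta'_{\sigma ijk}=\theta_{\sigma,h(i),h(j),h(k)},\qquad\theta'_{i,h'(\nu)}=\theta_{h(i),\nu},$$

with all others zero. For small $\theta$ we have $\|\theta'\|\le\frac12$.

The map $h$ carries the uniform distribution to the uniform distribution. So the family $T\mapsto x_{h(T)}(\theta)$, indexed by ground programs over $[n]$, solves (1) at $\theta'$. By uniqueness, $x_T(\theta')=x_{h(T)}(\theta)$. The identity principle gives a small $\theta$ separating $R\alpha$ from $S\alpha$. This proves (∗).

Now let $X$ be the set of free names of $P$ and $Q$. Let $G$ be the diagram of a run of either, with $m$ moves and fresh names $Y$. For each large $n$, fix an injection $\gamma:X\cup Y\to[n]$, and let $z^G$ be the monomial of $G\gamma$.

By Lemma 6, $F_{P\gamma}=F_{Q\gamma}$. We compare their coefficients of $z^G$.

For a run $\pi$, let $N_n(\pi)$ count the maps $\beta:Y_\pi\to[n]$ for which $D_\pi$, grounded by $\gamma|_X$ and $\beta$, has monomial $z^G$. Such a $\beta$ sends the moves of $\pi$ exactly onto those of $G\gamma$. So $\pi$ has $m$ moves, and $\beta=\gamma\circ\iota$ for a bijection $\iota:Y_\pi\to Y$. In particular $N_n(\pi)\le(2m)!$. Cancelling the common factor $n^{-2m}$ gives

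$$\sum_{\pi\text{ of }P}p_\pi N_n(\pi)=\sum_{\pi\text{ of }Q}p_\pi N_n(\pi).\tag{3}$$

Every $\equiv$-isomorphism $\iota:D_\pi\to G$ is counted in $N_n(\pi)$. Conversely, for a fixed $\pi$ there are only finitely many bijections and pairs of bodies to consider. Apply (∗) to each inequivalent pair, extending $\gamma$ injectively to the bound name $l$. It shows that, for large $n$, only $\equiv$-isomorphisms are counted.

Thus $N_n(\pi)$ is eventually the number of $\equiv$-automorphisms of $G$ if $D_\pi$ is $\equiv$-isomorphic to $G$, and is eventually $0$ otherwise. By dominated convergence in (3), $P$ and $Q$ give the same weight to the class of $G$.

We have shown that $\equiv$-related programs give equal weights to every $\equiv$-isomorphism class. If ${\equiv}\subseteq{\sim_d}$, every $\sim_d$-isomorphism class is a union of such classes, so ${\equiv}\subseteq{\sim_{d+1}}$. Induction on $d$ completes the proof. ∎

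## 6. Generic tests determine behaviour in all contexts

It remains to prove the converse of Lemma 4. We expand quantum operations in the basis $(\rho_\sigma)$. This introduces negative coefficients, and the resulting sums need not converge absolutely. We therefore keep the summands separate and mark reduction steps with formal variables.

### A matrix semantics

Consider pairs $(r,m)$, where $r\in\mathbb R$ and $m$ is a monomial in the parameters $\theta$ and two further variables $s,t$. Multiply pairs componentwise. Let $K$ be the set of multisets of such pairs, with multiplicities in $\mathbb N\cup\{\infty\}$. Union and pairwise multiplication make $K$ a continuous commutative semiring.

Call an element of $K$ *locally finite* if each monomial occurs in only finitely many of its members, counted with multiplicity. Its *value* is the real formal power series obtained by adding the members. Values respect products of locally finite elements, and they respect any sum whose result is locally finite.

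We use the following result of Laird, Manzonetto, McCusker and Pagani [12]. For any continuous commutative semiring $K$, sets and $K$-valued matrices form a model of linear logic with biproducts, whose operations are continuous. Tensor and linear implication are cartesian product, and biproducts are disjoint unions. The exponential is the set of finite multisets, and a vector $v$ has promotion $(v^!)_{[a_1,\dots,a_m]}=\prod_p v_{a_p}$.

This assigns a set $|A|$ of *points* to each type. We take

$$|1|=\{*\},\qquad|\mathsf{qubit}|=\{0,1,2,3\},\qquad|\mu X.B|=\{\mathsf{fold}\,a:a\in|B[\mu X.B/X]|\}.$$

The clauses are read inductively, so points are finite trees. Each type has finitely many points with a given number of nodes.

Interpret the linear λ-calculus in the standard way. Interpret $\mathsf{op}$ and $\mathsf{meas}$ by their real matrices in the bases of tensor products of the $\rho_\sigma$. Interpret choices by weighted sums and definitions by least fixed points. For $T:A\multimap1$, abbreviate $[\![T]\!]_{(a,*)}$ to $[\![T]\!]_a$.

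Finally, we *colour* terms and definitions. Every occurrence of a construct that can perform a reduction step carries the colour $s$ or $t$, and its interpretation is multiplied by that colour. These constructs are application, sequencing, let, case, run, unfold, op, meas, choice and defined constants.

**Lemma 8.** Let $P$ be a coloured program whose choices are finite, with weights that may be real multiples of parameters. Then $[\![P]\!]$ is locally finite. Its value is the sum, over all runs, of the weight of the run times the product of the colours of its steps.

*Proof.* Replace registers by four constants denoting the unit vectors on $|\mathsf{qubit}|$. Let operations and measurements act on them as weighted choices, according to their matrices.

A step of colour $c$ from $P$ to alternatives $P_r$ with weights $w_r$ then satisfies

$$[\![P]\!]=c\sum_rw_r[\![P_r]\!].$$

This follows from linearity of evaluation contexts and the substitution lemma of the model. The latter applies to duplicable variables because closed values of type $!A$ are promotions.

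Iterating, the part of $[\![P]\!]$ of degree at most $k$ in $s,t$ is the finite sum over the runs of length at most $k$ in this modified semantics. The control flow does not depend on the basis labels. Summing over those labels along a fixed original run computes the composite of its quantum operations. ∎

### Extracting one coordinate

**Lemma 9.** Let $M:A$ be a closed term of the original calculus, coloured entirely by $t$, and let $a\in|A|$. Then:

1. $[\![M]\!]_a$ is locally finite, and its value $M_a(t)$ has absolutely summable coefficients.
2. For some $n$, the number $M_a(1)$ is a finite linear combination of coefficients of $x_{\mathsf{test}_A(1)M}$. Both $n$ and the combination depend only on $A$ and $a$.

*Proof.* List the members of each multiset in $a$, obtaining an ordered tree $\hat a$. Mark each node as *consumed* or *produced*. The root is consumed, and the mark flips exactly on passing to the argument side of $\multimap$.

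Give each node its own index in $[n]$, for a large $n$, except that a fold node shares the index of its child. The root has index $1$. Assign parameters to a node of index $i$ as follows.

| Node | Parameters |
|---|---|
| qubit leaf labelled $\sigma$ | $\theta_{\sigma iii}$ |
| $\mathsf{in}_\sigma$, with child $j$ | $\theta_{\sigma ijj}$ |
| $\otimes$ or $\multimap$, with children $j,k$ | $\theta_{0ijk}$ |
| produced multiset, with children $j_1,\dots,j_m$ | $\theta_{0ij_1j_1},\dots,\theta_{0ij_mj_m}$ |
| consumed multiset, with children $j_1,\dots,j_m$ | $\theta_{i,[j_1,\dots,j_m]}$ |

Let $\theta^{\hat a}$ be the product of these distinct parameters. In the instantiated test, delete every summand carrying another parameter. This makes all choices finite and leaves the coefficient of $\theta^{\hat a}$ unchanged. The producer or consumer at a node now involves only the parameters of its subtree. Colour the test by $t$.

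Let $V$ be the set of ordered trees that differ from $\hat a$ only in the labels of consumed qubit leaves. For $\hat b\in V$, let $b$ be the underlying point and $e_b$ its unit vector. Put

$$\Gamma(\hat a,\hat b)=\prod\mathrm{tr}(\rho_\sigma\rho_\tau),$$

where $\sigma,\tau$ range over the labels of corresponding consumed qubit leaves. We claim that the coefficient of $\theta^{\hat a}$ in $[\![\mathsf{test}_A(1)]\!]$ is

$$\sum_{\hat b\in V}\Gamma(\hat a,\hat b)\,c(\hat b)\,e_b.\tag{4}$$

Here $c(\hat b)\in K$ depends only on $\hat b$ and $n$. It consists of finitely many copies, at least one, of a pair $(r,t^k)$ with $r>0$.

We prove this by induction on the tree, together with the same statement for $\mathsf{val}$ at a produced root. Each node contributes a positive scalar and a power of $t$ that do not depend on qubit labels. Apart from these factors, the cases are as follows.

- A produced qubit leaf gives $e_\sigma$. A consumed one gives $\sum_\tau\mathrm{tr}(\rho_\sigma\rho_\tau)e_\tau$. A unit leaf gives $e_*$.
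- Injection and fold nodes relabel the vector of their child.
- Nodes $\otimes$ and $\multimap$ give the tensor product of the vectors of their children.
- A produced multiset gives the promotion of $\sum_p\theta_{0ij_pj_p}u_p$, where $u_p$ interprets the $p$-th child. Extracting each displayed parameter once sends $e_{b_1},\dots,e_{b_m}$ to $\nu!\,e_\nu$. Here $\nu=[b_1,\dots,b_m]$, and $\nu!$ is the product of the factorials of its multiplicities.
- A consumed multiset gives the vector whose $\nu$-coordinate is $\sum\prod_p(u_p)_{b_p}$, summed over the tuples with $[b_1,\dots,b_m]=\nu$. This sends $e_{b_1},\dots,e_{b_m}$ to $e_{[b_1,\dots,b_m]}$.

This proves (4). Hence the coefficient of $\theta^{\hat a}$ in $[\![\mathsf{test}_A(1)M]\!]$ is

$$t\sum_{\hat b\in V}\Gamma(\hat a,\hat b)\,c(\hat b)\,[\![M]\!]_b.\tag{5}$$

By Lemma 8, (5) is locally finite. Nothing cancels in $K$, so each $[\![M]\!]_b$ is locally finite. Also by Lemma 8, the value of (5) is a series in $t$ with nonnegative coefficients. Their sum is the coefficient of $\theta^{\hat a}$ in $x_{\mathsf{test}_A(1)M}$, which is finite.

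The same holds with any member of $V$ in place of $\hat a$. The real matrix $\Gamma$ on $V\times V$ is a tensor power of the Gram matrix of a basis, so it is invertible. Solving the equations (5) for $M_a(t)$ gives both assertions. ∎

### Composition

**Lemma 10.** Let $M,N:A$ be closed, with $M_a(1)=N_a(1)$ for all $a\in|A|$. Then $\Pr(TM)=\Pr(TN)$ for every closed $T:A\multimap1$.

*Proof.* Define constants $\eta_A:A\multimap A$ that expand the identity. They are $\lambda x.x$ at $1$ and $\mathsf{qubit}$, and they act componentwise at $\otimes$ and $\oplus$. At the other types,

$$\eta_{B\multimap C}=\lambda f.\lambda x.\eta_C(f(\eta_Bx)),\qquad\eta_{!B}=\lambda x.\,!(\eta_B(\mathsf{run}\,x)),$$

$$\eta_{\mu X.B}=\lambda x.\,\mathsf{fold}\,(\eta_{B[\mu X.B/X]}(\mathsf{unfold}\,x)).$$

Colour these by $s$, and colour $T$ and $M$ by $t$. By induction on points, $[\![\eta_A]\!]$ is diagonal, with entries $s^{\kappa(a)}$ where $\kappa(a)$ is at least the number of nodes of $a$. So only finitely many points have a given value of $\kappa$.

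Colouring the application of $T$ by $t$ and that of $\eta_A$ by $s$, we have

$$[\![TM]\!]=t\sum_a[\![T]\!]_a[\![M]\!]_a,\qquad[\![T(\eta_AM)]\!]=st\sum_as^{\kappa(a)}[\![T]\!]_a[\![M]\!]_a.$$

Lemma 9 applies to both $T$ and $M$. Put

$$p_k(t)=t\sum_{\kappa(a)=k}T_a(t)M_a(t).$$

By Lemma 8 for $T(\eta_AM)$, each $p_k$ has nonnegative coefficients. By Lemma 8 for $TM$, the sum $\sum_kp_k(t)$ is coefficientwise finite, and it is the generating function of the runs of $TM$ by length. Nonnegativity lets us exchange the two summations at $t=1$:

$$\Pr(TM)=\sum_kp_k(1)=\sum_k\ \sum_{\kappa(a)=k}T_a(1)M_a(1).$$

The right-hand side is unchanged when $M$ is replaced by $N$. ∎

### Proof of Theorem 1

If $M\approx N$, their trees agree by Lemmas 4 and 7.

Conversely, suppose their trees agree. Lemmas 5 and 9 give $M_a(1)=N_a(1)$ for every $a$. By the promotion formula, the same holds for $!M$ and $!N$.

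For any context $\mathcal C$, apply Lemma 10 at type $!A$ to $T=\lambda y.\mathcal C[\mathsf{run}\,y]$. This gives

$$\Pr(\mathcal C[\mathsf{run}\,!M])=\Pr(\mathcal C[\mathsf{run}\,!N]).$$

Replacing $\mathsf{run}\,!M$ by $M$ preserves termination probability. To check this, colour the displayed $\mathsf{run}$ by $s$ and everything else by $t$, use $[\![\mathsf{run}\,!M]\!]=s[\![M]\!]$, and put $s=1$ in Lemma 8. Hence $M\approx N$. ∎

The separating contexts in this proof use only single-qubit preparations and measurements. Omitting qubits throughout gives the same theorem for the classical probabilistic calculus.

## 7. Proof of Theorem 2

Let $M:A$ be recursion-free and $P=\mathsf{test}_A(i)M$. Since $A$ contains no $\mu$, the definitions of $\mathsf{val}$ and $\mathsf{test}$ are finite abbreviations.

Form $P^\circ$ by erasing names, reading each move as a choice with one summand, and reading $\mathsf{box}(i,l.R)$ as $\frac12\cdot()+\frac12\cdot R^\circ$. Forgetting linearity and the quantum state, this is a simply typed term with products, sums, thunks, first-order primitives and finite choice. All its reduction sequences are finite, by the usual reducibility argument. By König's lemma, their lengths have a common bound.

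Every partial symbolic execution of $P$ is mirrored in $P^\circ$ by choosing $()$ at each box. At any emitted box we may instead enter its body, and then continue in the same way. Thus $P$ and all hereditarily emitted bodies have finite execution trees, and boxes are nested to a bounded depth $h$. Exhaustive symbolic execution therefore terminates and produces the whole Böhm tree.

If the operations have algebraic entries, every run weight is a real algebraic number that can be computed exactly. Each $\sim_d$ is then decidable on these programs, by recursion on $d$:

1. Sort the finitely many diagrams into $\sim_{d-1}$-isomorphism classes, trying all bijections of fresh names and all matchings of atoms.
2. Compare the total weights of each class.

If two programs have nesting depth at most $h$, induction on $h$ shows that $\sim_{h+1}$ implies $\sim_d$ for all $d$. So equality of trees is decidable. By Theorem 1, so is $\approx$. ∎

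## 8. Proof of Theorem 3

A PHORS [11] is a finite system of simply typed call-by-name equations over a base type $o$, with a terminating constant $e:o$ and random choice. In this section $\oplus$ denotes fair choice.

A *coin of bias $p$* is a term of type $o\to o\to o$ that continues with its first argument with probability $p$, and otherwise with its second. Different uses of a coin are independent. Define

$$\begin{aligned}\mathit{Yes}\ x\ y&=x,\\ \mathit{Half}\ x\ y&=x\oplus y,\\ \mathit{And}\ u\ v\ x\ y&=u\,(v\,x\,y)\,y,\\ \mathit{Race}\ u\ v\ x\ y&=u\,x\,(\mathit{Race}\ u\ v\ x\ y)\ \oplus\ v\,y\,(\mathit{Race}\ u\ v\ x\ y).\end{aligned}$$

We identify coins with their biases. Then $\mathit{And}$ computes $uv$. For $u,v>0$, the term $\mathit{Race}\ u\ v$ is a coin of bias $u/(u+v)$.

**Simulating a counter machine.** Fix a deterministic counter machine with counters $c_1,\dots,c_r$. It starts with its input $m$ in $c_1$ and the other counters at zero.

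For each control state $q$, take a nonterminal $S_q$ whose arguments are coins $\varepsilon,w,u_1,v_1,\dots,u_r,v_r$. It has order 2. All these coins have positive bias, and we maintain

$$w=\varepsilon^{2m},\qquad u_h/v_h=\varepsilon^{2c_h-1}.\tag{6}$$

The machine is implemented as follows.

- To initialize, put $u_1=w$, put $u_h=1$ for $h>1$, and put every $v_h=\varepsilon$.
- To increment $c_h$, multiply $u_h$ by $\varepsilon^2$. To decrement it, multiply $v_h$ by $\varepsilon^2$.
- To test $c_h=0$, use $\mathit{Race}\ u_h\ v_h$. It answers "zero" with probability $1/(1+\varepsilon^{1-2c_h})$. For every $c_h\ge0$, it errs with probability at most $\varepsilon$.

At the halting state, $S_q$ rewrites to $e$. At any other state it performs one *round*. With probability $\frac12$ it reinitializes the counters and returns to the initial state. With probability $\frac12$ it executes the current instruction. In both cases, it **squares every coin** before calling the next nonterminal.

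Squaring preserves (6). Start with $\varepsilon_0=2^{-k-1}$. In round $j\ge0$ we then have $\varepsilon=\varepsilon_0^{2^j}$.

Suppose the machine does not halt on $m$. Then the scheme can terminate only after an erroneous test. The probability that any test errs is at most

$$\sum_{j\ge0}\varepsilon_0^{2^j}\le2\varepsilon_0=2^{-k}.$$

Suppose instead that the machine halts on $m$ in $L$ steps. Errors never affect the equation $w=\varepsilon^{2m}$. So from any reachable non-halting configuration, with probability at least $4^{-(L+1)}$, the next rounds are a restart followed by $L$ correct steps. Each round ends almost surely, so the scheme terminates with probability $1$.

Taking $m=0$ reduces the halting problem to the gap problem in the theorem.

**Almost-sure termination.** Take $k=1$, and let $\mathit{Start}\ w$ launch the simulation with the coin $w$. Add the rule

$$\mathit{Gen}\ w=\mathit{Start}\ w\ \oplus\ \mathit{Gen}\,(w\varepsilon_0^2),$$

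and begin with $\mathit{Gen}\ \mathit{Yes}$. This selects input $m$ with probability $2^{-m-1}$. The scheme terminates almost surely exactly when the machine halts on every input, which is a $\Pi^0_2$-complete property.

Almost-sure termination lies in $\Pi^0_2$: it says that for every rational $\delta>0$, some finite set of runs has weight above $1-\delta$.

**Contextual equivalence.** The call-by-name translation, which sends $o$ to $1$ and $A\to B$ to $!A\multimap B$, turns a PHORS into a program with the same termination probability. The Böhm tree of an ordinary program $P$ is just the number $\Pr(P)$. By Theorem 1, $P\approx()$ if and only if $\Pr(P)=1$. This gives $\Pi^0_2$-hardness.

For the upper bound, the proof of Theorem 1 shows that it suffices to compare terms in the generic tests with finitely supported dyadic parameters. These tests can be enumerated. With algebraic gates, each termination probability is the limit of a uniformly computable increasing sequence, and equality of two such limits is a $\Pi^0_2$ condition. ∎
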